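\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}
\setlist[enumerate,2]{label=(\alph*)}
\DeclareMathOperator{\con}{Con}
\DeclareMathOperator{\cg}{Cg}
\newcommand{\sub}{\subseteq}
\newcommand{\V}{\mathcal{V}}
\newcommand{\te}{\tau_{\mathrm{e}}}
\newcommand{\ted}{\tau_{\mathrm{ed}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claimx}{Claim}
\newenvironment{customclaim}[1]
  {\renewcommand{\theclaimx}{#1}\begin{claimx}}{\end{claimx}}

\begin{document}

\title{Affine complete varieties have a near-unanimity term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety is affine complete when, in each of its members, the functions that preserve congruences are exactly the polynomials. Kaarli proved in 1997 that a locally finite affine complete variety has a near-unanimity term. We show that every affine complete variety has one, with no assumption on the language, the free algebras or the sizes of the subdirectly irreducible members. Along the way we prove that every affine complete variety has enough injectives, which Kaarli and McKenzie had established under a finite residual bound.

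Combined with Campercholi's infinitary Baker--Pixley theorem for congruence systems, the main result gives a characterization of the affine complete varieties of countable type. An example shows that, unlike in the locally finite case, congruence distributivity cannot replace the near-unanimity term in this characterization.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove that every affine complete variety has a near-unanimity term, and to use this fact to determine the affine complete varieties in countable languages. The first result removes local finiteness from a theorem of Kaarli \cite{Kaarli}. The second extends the descriptions known for arithmetical varieties of countable type \cite{KM} and, in countable languages, for locally finite varieties \cite{Kaarli}.

An operation on an algebra is \emph{compatible} if it preserves every congruence. Polynomials are compatible, and an algebra is \emph{affine complete} if it has no other compatible operations. A variety is affine complete if all its members are. The first example was the variety of Boolean algebras, found by Gr\"atzer \cite{Gratzer}. The general theory was started by Kaarli and Pixley \cite{KP87} and is presented in Chapter~4 of their monograph \cite{KP01}.

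The definition mentions no identities, and a basic problem of the theory is to find out which Maltsev conditions it implies. Kaarli and McKenzie \cite{KM} proved that affine complete varieties are congruence distributive. A stronger condition is the existence of a \emph{near-unanimity term}, that is, a term $M$ of arity at least three with
\[
M(x,y,\ldots,y)\approx M(y,x,y,\ldots,y)\approx\cdots\approx M(y,\ldots,y,x)\approx y.
\]
By the Baker--Pixley theorem \cite{BP}, this is the condition under which interpolation by terms is decided on sets of bounded size. Kaarli \cite{Kaarli} obtained such a term for every locally finite affine complete variety. As far as we know, it has remained open whether an arbitrary affine complete variety has one. Our main result, Theorem~\ref{thm:main}, says that it does.

The problem is one of passing from local to global solutions. An affine complete variety is residually finite, and by Kaarli's theorem each of its finite members has a near-unanimity term. (For a finite affine complete algebra in a congruence-distributive variety, a near-unanimity polynomial is now also supplied by Barto's theorem on finitely related clones \cite{Barto}.) However, the variety may have infinitely many subdirectly irreducible members, and their sizes need not be bounded \cite{KM}. A term that works for one of them may even fail to be idempotent on the others. These local solutions alone cannot be patched: Proposition~\ref{prop:example} gives a congruence-distributive variety with no near-unanimity term, in which every subdirectly irreducible algebra has two elements and every finite algebra is affine complete and has a majority term.

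Our approach has a loose parallel in Campercholi's infinitary Baker--Pixley theorem \cite[Theorem~13]{Camp}. In its proof, compactness in a space of congruences extracts finitely many local solutions of an infinite congruence system. The congruences are then sorted into finitely many types according to how these solutions behave at them, and a finite argument is run on the types. There the near-unanimity term is a hypothesis; here it is the conclusion. Compactness, together with affine completeness, shows that a large class of binary polynomials can be evaluated from a fixed finite number of their values. These values sort the congruences of the near-unanimity system into finitely many types. If the system has no solution, two congruences of the same type lead to a contradiction. Once the term is available, Campercholi's theorem itself turns compatible functions into polynomials, and this gives the characterization in countable type (Theorem~\ref{thm:countable}).

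Two further ingredients have earlier relatives. The nesting of J\'onsson terms in Lemma~\ref{lem:nest} is in the tradition of Baker \cite{Baker} and of Kearnes and Willard \cite{KW}, whose residual bound theorem we use. The finite part of the argument, Proposition~\ref{prop:clause}, reduces a subalgebra to a cube with one vertex removed. Such cubes occur in the work on cube term blockers \cite{MMM} and in Zhuk's description of key relations \cite{Zhuk}. We need a reduction carried out by polynomials, for a subalgebra that is not assumed critical, and we obtain it with the minimal retracts of tame congruence theory \cite{HM}.

The material is arranged in the following way. Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:reducts} studies reducts of finite type and proves the result on injectives. Section~\ref{sec:evaluation} contains the uniform evaluation of polynomials, and Section~\ref{sec:finite} the reduction for finite algebras. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:countable} treats varieties of countable type and ends with the example mentioned above.

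\section{Preliminaries}\label{sec:prelim}

We begin with notation and with the published results on which the proofs depend.

Algebras are nonempty and are written in boldface, with the plain letter for the universe. We write $\con(\mathbf{A})$ for the congruence lattice, $\Delta$ for its least element, $\cg(a,b)$ for a principal congruence, and $[1,n]$ for $\{1,\ldots,n\}$. Two congruences are \emph{disjoint} if their intersection is $\Delta$. We abbreviate ``completely meet-irreducible'' by CMI and ``subdirectly irreducible'' by SI. Every congruence is an intersection of CMI congruences, so an operation preserving the CMI congruences is compatible. A variety is \emph{residually finite} if its SI members are finite.

If $L$ is a set of operation symbols of $\mathbf{A}$, then $\mathbf{A}_{L}$ is the reduct of $\mathbf{A}$ to $L$. An $L$\emph{-polynomial} of $\mathbf{A}$ is a polynomial of $\mathbf{A}_{L}$.

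By \cite{KKMM}, a variety is congruence distributive if and only if it has \emph{directed J\'onsson terms}. These are ternary terms $d_{1},\ldots,d_{\ell}$ satisfying
\begin{gather*}
d_{1}(x,x,z)\approx x,\qquad d_{\ell}(x,z,z)\approx z,\qquad d_{j}(x,y,x)\approx x\quad(j\leq\ell),\\
d_{j}(x,z,z)\approx d_{j+1}(x,x,z)\quad(j<\ell).
\end{gather*}

\begin{lem}\label{lem:jonsson}
Let $\mathbf{A}$ have directed J\'onsson terms. The following hold:
\begin{enumerate}
\item If $X\sub A$, $a\in X$ and $b\in A\setminus X$, then there is $j$ with $d_{j}(a,a,b)\in X$ and $d_{j}(a,b,b)\notin X$.
\item If $\lambda$ and $\alpha$ are disjoint congruences, $\langle a,b\rangle\in\lambda$ and $\langle c,c'\rangle\in\alpha$, then $d_{j}(a,c,b)=d_{j}(a,c',b)$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The pairs $\langle d_{j}(a,a,b),d_{j}(a,b,b)\rangle$ form a path from $a$ to $b$.

(2). The two elements are $\alpha$-related, and each is $\lambda$-related to $a$.
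\end{proof}

We use \emph{J\'onsson's lemma} \cite{Jonsson} in this form. If $\mathbf{C}\leq\prod_{i\in I}\mathbf{A}_{i}$ and $\con(\mathbf{C})$ is distributive, then each CMI congruence of $\mathbf{C}$ contains the kernel of the natural map $\mathbf{C}\to\prod_{i\in I}\mathbf{A}_{i}/\mathcal{U}$ for some ultrafilter $\mathcal{U}$ on $I$. We also use that a CMI element of a distributive lattice is meet-prime.

From tame congruence theory we need the following facts on minimal sets.

\begin{lem}[{\cite[Theorems 2.8, 2.11 and 8.6; Lemmas 2.10 and 4.17]{HM}}]\label{lem:tct}
Let $\mathbf{A}$ be a finite algebra with directed J\'onsson terms, and let $\delta'$ cover $\delta$ in $\con(\mathbf{A})$. The following hold:
\begin{enumerate}
\item Each $\langle\delta,\delta'\rangle$-minimal set has exactly two elements and is the range of an idempotent unary polynomial. The two lattice operations on it are restrictions of polynomials.
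\item If $\{c,c'\}$ is a $\langle\delta,\delta'\rangle$-minimal set, $h$ is a unary polynomial and $\langle h(c),h(c')\rangle\notin\delta$, then $\{h(c),h(c')\}$ is a $\langle\delta,\delta'\rangle$-minimal set.
\item The congruence $\delta'$ is the transitive closure of the union of $\delta$ and the squares of the $\langle\delta,\delta'\rangle$-minimal sets.
\end{enumerate}
\end{lem}

\subsection{Compactness and systems of congruences}

We adopt the terminology of \cite{Camp}. For $a,b\in A$ let
\[
\mathrm{e}(a,b):=\{\theta\in\con(\mathbf{A}):\langle a,b\rangle\in\theta\}.
\]
These sets generate a topology $\te$ on $\con(\mathbf{A})$. Together with their complements they generate a topology $\ted$. For a class $\mathcal{S}$ closed under isomorphisms, $\con_{\mathcal{S}}(\mathbf{A})$ is the set of congruences whose quotient is in $\mathcal{S}$.

\begin{lem}[{\cite[Lemmas 1 and 2]{Camp}}]\label{lem:compact}
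The space $\langle\con(\mathbf{A}),\ted\rangle$ is compact. If $\mathcal{S}$ is axiomatized by universal sentences and contains the trivial algebras, then $\con_{\mathcal{S}}(\mathbf{A})$ is $\ted$-closed and $\te$-compact.
\end{lem}

A \emph{system} on $\Sigma\sub\con(\mathbf{A})$ is a map $\mathsf{S}\colon\Sigma\to A$. An element $a$ \emph{solves} it if $\langle\mathsf{S}(\theta),a\rangle\in\theta$ for all $\theta\in\Sigma$. The system is a $\te$\emph{-system} if each member of $\Sigma$ has a $\te$-open neighborhood on which the restriction of $\mathsf{S}$ has a solution. It is $r$\emph{-solvable} if its restriction to any set of at most $r$ congruences has a solution. We write NU for near-unanimity.

\begin{thm}[{\cite[Theorem 13]{Camp}}]\label{thm:BP}
If $\mathbf{A}$ has an NU term of arity $r+1$, then every $r$-solvable $\te$-system on a $\te$-compact subset of $\con(\mathbf{A})$ has a solution.
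\end{thm}

\subsection{Affine complete varieties}

The next lemma collects what we use from \cite{KP87,KM}; see also \cite[Chapter~4]{KP01}. Item (1) is the main theorem of \cite{KM}. The other two items have short proofs, which we recall.

\begin{lem}\label{lem:known}
Let $\V$ be an affine complete variety. The following hold:
\begin{enumerate}
\item $\V$ is congruence distributive.
\item $\V$ is residually finite.
\item The SI members of $\V$ have no proper subalgebras.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf{S}\in\V$ be SI, and let $c\neq d$ be related by its monolith.

(2). Every operation with values in $\{c,d\}$ is compatible. Hence there is a polynomial $q$ with $q(x,y)=c$ if $x=y$ and $q(x,y)=d$ otherwise. It follows that, in any elementary extension $\mathbf{S}'$ of $\mathbf{S}$, the pair $\langle c,d\rangle$ lies in every congruence other than $\Delta$. If $\mathbf{S}$ is infinite, choose $\mathbf{S}'$ at least as large as the language. Then $\mathbf{S}'$ has $2^{|S'|}$ compatible unary operations and only $|S'|$ polynomials, a contradiction.

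(3). Suppose $B$ is a nonempty proper subuniverse of $\mathbf{S}$. Put $g(x,z):=d$ if $x\notin B$ and $z=c$, and $g(x,z):=z$ otherwise. This operation is compatible. Let $\mathbf{C}\leq\mathbf{S}^{\omega}$ consist of the sequences that are eventually constant with value in $B$. Let $f$ act on $C$ as $g$ in the even coordinates and as the second projection in the odd ones. Modulo a nonprincipal ultrafilter, $f$ is the second projection, so $f$ is compatible by J\'onsson's lemma. But a polynomial of $\mathbf{C}$ acts in the same way in all sufficiently large coordinates, and $f$ does not.
\end{proof}

\medskip
In Sections \ref{sec:reducts}, \ref{sec:evaluation} and \ref{sec:main}, $\V$ is a nontrivial affine complete variety, $d_{1},\ldots,d_{\ell}$ are directed J\'onsson terms for $\V$, and $L_{0}$ is the finite set of operation symbols occurring in them.

\section{Reducts of finite type}\label{sec:reducts}

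The SI members of $\V$ may be arbitrarily large. We show here that this cannot be detected with finitely many operation symbols. The key step is a compactness argument in the space of congruences.

\begin{lem}\label{lem:nest}
Let $L\supseteq L_{0}$ be a set of operation symbols, let $\mathbf{A}\in\V$, and let $\mathbf{B}\leq\mathbf{A}_{L}$. For every CMI congruence $\psi$ of $\mathbf{B}$ there is $\delta\in\con(\mathbf{A})$ of finite index such that $\delta\cap B^{2}\sub\psi$.
\end{lem}

\begin{proof}
We first treat countably many pairs.

\begin{customclaim}{I}
If $p_{1},p_{2},\ldots\in B^{2}\setminus\psi$, then some congruence of $\mathbf{A}$ of finite index contains none of the $p_{n}$.
\end{customclaim}

Let $\hat{\psi}$ be the cover of $\psi$. Call a unary polynomial of $\mathbf{B}$ \emph{separating} if it maps some pair in $\hat{\psi}$ to a pair outside $\psi$. We choose pairs $\langle a_{n},b_{n}\rangle\in\hat{\psi}\cap\cg^{\mathbf{B}}(p_{n})$ and polynomials $h_{n}(x)=d_{j_{n}}(a_{n},x,b_{n})$ such that $g_{n}:=h_{1}\circ\cdots\circ h_{n}$ satisfies
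\begin{equation}\label{eq:nest}
\langle g_{n}(a_{n}),g_{n}(b_{n})\rangle\notin\psi.
\end{equation}
Let $g_{0}$ be the identity, and suppose $g_{n-1}$ is separating. By distributivity,
\[
\hat{\psi}=\psi\vee(\hat{\psi}\cap\cg^{\mathbf{B}}(p_{n})).
\]
Hence some $\langle a_{n},b_{n}\rangle\in\hat{\psi}\cap\cg^{\mathbf{B}}(p_{n})$ is mapped outside $\psi$ by $g_{n-1}$. Item (1) of Lemma~\ref{lem:jonsson}, applied to the set of those $x$ with $\langle g_{n-1}(x),g_{n-1}(a_{n})\rangle\in\psi$, gives an index $j_{n}$ for which \eqref{eq:nest} holds. In particular $g_{n}$ is separating, and the construction continues.

Let $\mathbf{A}^{*}\geq\mathbf{A}$ be the ultrapower of $\mathbf{A}$ by a nonprincipal ultrafilter on $\omega$. For $k\geq1$ let $x_{k},y_{k}\in A^{*}$ be represented by the sequences whose $n$th entries, for $n\geq k$, are
\[
h_{k}\circ\cdots\circ h_{n}(a_{n})\qquad\text{and}\qquad h_{k}\circ\cdots\circ h_{n}(b_{n}),
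\]
respectively. Then $x_{k}=h_{k}(x_{k+1})$ and $y_{k}=h_{k}(y_{k+1})$, while $x_{1}\neq y_{1}$ by \eqref{eq:nest}. As $\V$ is residually finite, some congruence $\theta$ of $\mathbf{A}^{*}$ of finite index omits $\langle x_{1},y_{1}\rangle$. If $p_{k}\in\theta$, then $\langle a_{k},b_{k}\rangle\in\theta$, so $h_{k}$ is constant modulo $\theta$. This puts $\langle x_{k},y_{k}\rangle$, and hence $\langle x_{1},y_{1}\rangle$, in $\theta$. Therefore $\theta\cap A^{2}$ is as claimed.

\begin{customclaim}{II}
There is $N<\omega$ such that each finite subset of $B^{2}\setminus\psi$ is omitted by a congruence of $\mathbf{A}$ of index at most $N$.
\end{customclaim}

Otherwise, choose for every $N$ a finite subset that meets all congruences of index at most $N$. The union of these subsets contradicts Claim~I.

By Lemma~\ref{lem:compact}, the congruences of index at most $N$ form a $\ted$-compact set. By Claim~II, this set is not covered by finitely many of the open sets $\mathrm{e}(a,b)$ with $\langle a,b\rangle\in B^{2}\setminus\psi$. So it has a member $\delta$ outside all of them.
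\end{proof}

For a set $L$ of operation symbols, let $\V_{L}$ be the variety generated by the $L$-reducts of the members of $\V$.

\begin{lem}\label{lem:reducts}
Let $L\supseteq L_{0}$ be finite. The following hold:
\begin{enumerate}
\item Up to isomorphism, $\V_{L}$ has finitely many SI members, and they are finite. In particular, $\V_{L}$ is locally finite.
\item If $\mathbf{A}\in\V$ and $\psi$ is a CMI congruence of $\mathbf{A}_{L}$, then every subalgebra of $\mathbf{A}$ meets every class of $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The class of reducts is closed under products. So each SI member of $\V_{L}$ has the form $\mathbf{B}/\psi$ with $\mathbf{B}$ and $\psi$ as in Lemma~\ref{lem:nest}, and is therefore finite. Kearnes and Willard \cite{KW} proved that a residually finite, congruence meet-semidistributive variety of finite type has a finite bound on the size of its SI members. This applies to the congruence-distributive variety $\V_{L}$.

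(2). By Lemma~\ref{lem:nest}, $\psi$ contains a congruence of $\mathbf{A}$ of finite index, which is a finite intersection of CMI congruences of $\mathbf{A}$. Since $\psi$ is meet-prime in $\con(\mathbf{A}_{L})$, it contains one of them, say $\gamma$. Every subalgebra of $\mathbf{A}$ maps onto $\mathbf{A}/\gamma$ by item (3) of Lemma~\ref{lem:known}.
\end{proof}

The following consequence is not needed later. It was proved in \cite{KM} for affine complete varieties with a finite residual bound.

\begin{cor}\label{cor:injective}
Every SI member of $\V$ is injective in $\V$. Hence every member of $\V$ embeds in an injective one.
\end{cor}

\begin{proof}
Let $\mathbf{B}\leq\mathbf{A}\in\V$, and let $h\colon\mathbf{B}\to\mathbf{S}$ be a homomorphism into an SI member of $\V$. Then $h$ is onto, so $\ker h$ is CMI and thus meet-prime. Lemma~\ref{lem:nest}, with $L$ the whole language, yields as above a CMI congruence $\gamma$ of $\mathbf{A}$ with $\gamma\cap B^{2}\sub\ker h$. The natural embedding $\mathbf{B}/(\gamma\cap B^{2})\to\mathbf{A}/\gamma$ is onto, and so $h$ extends to $\mathbf{A}$. The last assertion follows because products of injective algebras are injective.
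\end{proof}

\section{Uniform evaluation of polynomials}\label{sec:evaluation}

A polynomial may involve any number of parameters. The next proposition replaces all the parameters of a binary $L_{0}$-polynomial by a fixed number of its own values.

\begin{prop}\label{prop:evaluation}
There are $k\geq1$ and terms
\[
s_{m}(u,y_{1},\ldots,y_{m-1}),\quad s'_{m}(u,y_{1},\ldots,y_{m-1})\quad(m\in[1,k]),\qquad t(x,z,u,y_{1},\ldots,y_{k})
\]
with the following property. Let $\mathbf{A}\in\V$, let $f$ be a binary $L_{0}$-polynomial of $\mathbf{A}$, and let $u\in A$. Define recursively, for $m\in[1,k]$,
\begin{equation}\label{eq:run}
\begin{gathered}
x_{m}:=s_{m}(u,y_{1},\ldots,y_{m-1}),\qquad z_{m}:=s'_{m}(u,y_{1},\ldots,y_{m-1}),\\
y_{m}:=f(x_{m},z_{m}).
\end{gathered}
\end{equation}
Then
\begin{equation}\label{eq:evaluation}
f(x,z)=t(x,z,u,y_{1},\ldots,y_{k})\qquad\text{for all }x,z\in A.
\end{equation}
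\end{prop}

\begin{proof}
Let $\langle\mathbf{S}_{i},g_{i},u_{i}\rangle$, for $i\in I$, list up to isomorphism all triples consisting of an SI member of $\V$, a binary $L_{0}$-polynomial of it, and one of its elements. Let $g$ be the operation on $\prod_{I}S_{i}$ that acts as $g_{i}$ in coordinate $i$, and put $\mathbf{u}:=\langle u_{i}:i\in I\rangle$. Let $C$ be the least set containing $\mathbf{u}$ and closed under $g$ and the basic operations. Then $\mathbf{C}\in\V$, and $\mathbf{C}$ projects onto every $\mathbf{S}_{i}$ by item (3) of Lemma~\ref{lem:known}.

We claim that $g$ preserves every congruence of $\mathbf{C}_{L_{0}}$. Decompose each reduct $(\mathbf{S}_{i})_{L_{0}}$ into SI factors. This gives surjective homomorphisms
\[
h_{j}\colon\mathbf{C}_{L_{0}}\to\mathbf{T}_{j}\qquad(j\in J)
\]
that separate points, where each $\mathbf{T}_{j}$ is an SI member of $\V_{L_{0}}$. Moreover, $h_{j}$ carries $g$ to a polynomial $\bar{g}_{j}$ of $\mathbf{T}_{j}$.

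Let $\gamma$ be a CMI congruence of $\mathbf{C}_{L_{0}}$. By J\'onsson's lemma there is an ultrafilter $\mathcal{U}$ on $J$ such that $\gamma$ contains the kernel of the natural homomorphism
\[
h\colon\langle\mathbf{C}_{L_{0}},g\rangle\to\langle\mathbf{T},\bar{g}\rangle:=\prod_{j\in J}\langle\mathbf{T}_{j},\bar{g}_{j}\rangle/\mathcal{U}.
\]
By item (1) of Lemma~\ref{lem:reducts}, the factors are finite and fall into finitely many isomorphism types. So $\langle\mathbf{T},\bar{g}\rangle$ is isomorphic to one of them; in particular, $\mathbf{T}$ is SI and $\bar{g}$ is a polynomial of $\mathbf{T}$.

The maps $h_{j}$ induce a homomorphism from $(\mathbf{C}^{J}/\mathcal{U})_{L_{0}}$ onto $\mathbf{T}$. Its kernel is CMI, and its restriction to the diagonal copy of $\mathbf{C}$ is $h$. Thus item (2) of Lemma~\ref{lem:reducts} shows that $h$ is onto. It follows that $\gamma$ is the inverse image under $h$ of a congruence of $\mathbf{T}$. As $\bar{g}$ preserves that congruence, $g$ preserves $\gamma$. This proves the claim.

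In particular $g$ is a compatible operation of $\mathbf{C}$, and hence a polynomial of $\mathbf{C}$. Each of its finitely many parameters is obtained from $\mathbf{u}$ by finitely many applications of $g$ and the basic operations. List the applications of $g$ that are involved, each one after those on which its arguments depend, and add a superfluous one if the list is empty. This produces terms $s_{m}$, $s'_{m}$ and $t$ such that \eqref{eq:evaluation} holds for the triple $\langle\mathbf{C},g,\mathbf{u}\rangle$. Projecting, we see that it holds for every $\langle\mathbf{S}_{i},g_{i},u_{i}\rangle$.

Finally, let $\langle\mathbf{A},f,u\rangle$ be as in the statement. Its quotient by any CMI congruence of $\mathbf{A}$ is isomorphic to one of the listed triples. So \eqref{eq:evaluation} holds modulo every CMI congruence, and therefore holds in $\mathbf{A}$.
\end{proof}

\section{Finite algebras with three disjoint congruences}\label{sec:finite}

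This section does not involve affine completeness. We consider a proper subuniverse of a finite algebra that meets all classes of three pairwise disjoint congruences, and we show that polynomials reduce it to a cube with its top vertex removed.

\begin{prop}\label{prop:clause}
Let $\mathbf{E}$ be a finite algebra with directed J\'onsson terms, and let $B$ be a proper subuniverse of $\mathbf{E}$. Suppose that $\alpha_{1},\alpha_{2},\alpha_{3}\in\con(\mathbf{E})$ are pairwise disjoint and that $B$ meets every class of each of them. Then there are a finite set $P$, two-element sets $N_{p}=\{0_{p},1_{p}\}\sub E$ and unary polynomials $w_{p}\colon E\to N_{p}$ for $p\in P$, and a polynomial $\Lambda\colon E^{P}\to E$, such that:
\begin{enumerate}
\item There are binary polynomials $\wedge_{p}$ and $\vee_{p}$ that restrict to the lattice operations of the chain $0_{p}<1_{p}$.
\item For $\mathbf{y}\in\prod_{P}N_{p}$ we have $\Lambda(\mathbf{y})\notin B$ if and only if $y_{p}=1_{p}$ for all $p$.
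\item Some $e\in E$ satisfies $w_{p}(e)=1_{p}$ for all $p$, and no element of $B$ does.
\item For each $p\in P$ there is $b_{p}\in B$ such that $w_{q}(b_{p})=0_{q}$ if and only if $q=p$.
\end{enumerate}
\end{prop}

The main work is in the following lemma, which deals with a minimal situation.

\begin{lem}\label{lem:minimal}
Let $\mathbf{U}$ be a finite algebra with directed J\'onsson terms $d_{1},\ldots,d_{\ell}$, let $G\subsetneq U$ be closed under these terms, and put $H:=U\setminus G$. Call a unary polynomial $p$ \emph{safe} if $p(G)\sub G$. Suppose that:
\begin{enumerate}[label=(\alph*)]
\item $G$ meets every class of each of three pairwise disjoint congruences $\alpha_{1},\alpha_{2},\alpha_{3}$;
\item every safe polynomial that fixes an element of $H$ is a permutation;
\item every congruence other than $\Delta$ contains a pair in $H\times G$.
\end{enumerate}
Then $H$ has a single element $e$, and there is a binary polynomial $\rho$ such that $\rho(y,c)=e$ if and only if $y=c=e$.
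\end{lem}

\begin{proof}
Fix $N\geq1$ such that the $N$th power of every map $U\to U$ is idempotent. Note that a safe permutation maps $H$ onto $H$, because $U$ is finite.

Call $e\in H$ \emph{terminal} if every safe $p$ with $p(e)\in H$ is a permutation. Each $x\in H$ is mapped to a terminal element by a safe polynomial. Indeed, reachability by safe polynomials is a preorder on the finite set $H$. So we can reach from $x$ some $e\in H$ such that, whenever $p$ is safe and $p(e)\in H$, there is a safe $p'$ with $p'(p(e))=e$. By (b), $p'\circ p$ is then a permutation, and so is $p$.

A \emph{gate} is a binary polynomial $t$ such that $t(y,c)\in G$ for all $y\in G$ and $c\in U$. For a gate $t$ put
\[
C_{t}:=\{c\in U:y\mapsto t(y,c)\text{ is a permutation}\}.
\]
If $e$ is terminal, then $c\in C_{t}$ if and only if $t(e,c)\in H$. Let $\theta$ be the congruence generated by $H^{2}$.

\begin{customclaim}{I}
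For every gate $t$, the set $C_{t}$ is a union of $\theta$-classes.
\end{customclaim}

Let $t^{N}(y,c)$ be the result of applying the map $t(\cdot,c)$ to $y$ a total of $N$ times. If $c\in C_{t}$, then $t^{N}(\cdot,c)$ is the identity. If $c\notin C_{t}$, then it is idempotent, safe and not a permutation, so by (b) its range lies in $G$.

Let $x,x'\in H$, and let $w$ be a unary polynomial with $w(x)\in C_{t}$. The polynomial $y\mapsto t^{N}(y,w(y))$ is safe and fixes $x$. It is therefore a permutation, and maps $x'$ into $H$. Hence $w(x')\in C_{t}$. The claim follows, since the pairs $\langle w(x),w(x')\rangle$, for arbitrary unary polynomials $w$ and $x,x'\in H$, generate $\theta$ as an equivalence relation.

\begin{customclaim}{II}
Let $e$ be terminal and $g\in G$. If $\lambda:=\cg(e,g)$ is disjoint from two of $\alpha_{1},\alpha_{2},\alpha_{3}$, then there is a gate $t$ with $e\in C_{t}$ and $g\notin C_{t}$.
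\end{customclaim}

Say $\lambda$ is disjoint from $\alpha_{2}$ and $\alpha_{3}$. By item (1) of Lemma~\ref{lem:jonsson}, choose $j$ with
\[
d_{j}(e,e,g)\in H\qquad\text{and}\qquad d_{j}(e,g,g)\in G.
\]
For $i\in\{2,3\}$ take $g_{i}\in G$ with $\langle e,g_{i}\rangle\in\alpha_{i}$, and let $\pi_{i}(y):=d_{j}(y,g_{i},g)$. This polynomial is safe, and $\pi_{i}(e)=d_{j}(e,e,g)\in H$ by item (2) of Lemma~\ref{lem:jonsson}. So $\pi_{i}$ is a permutation.

The safe polynomial $y\mapsto d_{j}(y,g,g)$ agrees with $\pi_{i}$ modulo $\lambda\vee\alpha_{i}$. Hence its $N$th power $\mu$ is the identity modulo $\lambda\vee\alpha_{i}$. Since $(\lambda\vee\alpha_{2})\cap(\lambda\vee\alpha_{3})=\lambda$, we obtain
\begin{equation}\label{eq:mu}
\langle y,\mu(y)\rangle\in\lambda\qquad\text{for all }y\in U.
\end{equation}
Also, $\mu$ is safe and $\mu(e)\in G$. Let $p(c)$ be the result of applying $y\mapsto d_{j}(y,c,c)$ to $e$ a total of $N$ times. Then $p$ is a polynomial with $p(e)=e$ and $p(g)=\mu(e)$.

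Now choose $j'$ with $d_{j'}(e,e,\mu(e))\in H$ and $d_{j'}(e,\mu(e),\mu(e))\in G$, and define
\[
t(y,c):=d_{j'}(y,p(c),\mu(y)).
\]
Let $y\in G$ and $c\in U$, and take $c'\in G$ with $\langle p(c),c'\rangle\in\alpha_{2}$. By \eqref{eq:mu} and item (2) of Lemma~\ref{lem:jonsson}, we have $t(y,c)=d_{j'}(y,c',\mu(y))\in G$. Thus $t$ is a gate. As $t(e,e)\in H$ and $t(e,g)\in G$, the claim is proved.

\begin{customclaim}{III}
The set $H$ has a single element.
\end{customclaim}

Let $\lambda\sub\theta$ be a congruence disjoint from two of the $\alpha_{i}$. We show that $\lambda=\Delta$. If not, $\lambda$ contains a pair in $H\times G$ by (c). Applying a safe polynomial, we find $\langle e,g\rangle\in\lambda$ with $e$ terminal and $g\in G$. Then Claims I and II contradict each other.

This applies to $\theta\cap\alpha_{1}$ and to $\theta\cap\alpha_{2}$, so both are $\Delta$. Consequently it applies to $\theta$ itself, and $\theta=\Delta$.

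\medskip
Write $H=\{e\}$. Then $e$ is terminal, and for each gate $t$ we have
\[
t(y,c)=e\quad\Longleftrightarrow\quad y=e\text{ and }c\in C_{t}.
\]
The first projection is a gate. If $t$ and $t'$ are gates, then so is $t(t'(y,c),c)$, and its associated set is $C_{t}\cap C_{t'}$. Hence there is a gate $\rho$ such that $K:=C_{\rho}$ is the least set of the form $C_{t}$ containing $e$. It remains to prove the following.

\begin{customclaim}{IV}
$K=\{e\}$.
\end{customclaim}

If $p$ is a unary polynomial with $p(e)\in K$, then the gate $\rho(y,p(c))$ shows that $p(K)\sub K$. Using this once for each variable, we get
\begin{equation}\label{eq:K}
p(K,K)\sub K\quad\text{for every binary polynomial }p\text{ with }p(e,e)=e.
\end{equation}
Moreover, by Claim~II, $e$ is the only element of $K$ in the $\alpha_{1}$-class of $e$.

Suppose there is $g\in K\cap G$. Choose $j$ with $d_{j}(g,g,e)\in G$ and $d_{j}(g,e,e)=e$. We check that
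\begin{equation}\label{eq:ideal}
d_{j}(g,c,y)\in G\qquad\text{for all }y\in K\cap G\text{ and }c\in U.
\end{equation}
This is clear for $c\in G$. For $c=e$, take $g_{1}\in G$ with $\langle e,g_{1}\rangle\in\alpha_{1}$. The element $d_{j}(g,g_{1},y)$ is in $G$. It is also in $K$, by \eqref{eq:K}, because $d_{j}(e,g_{1},e)=e$. So it is not $\alpha_{1}$-related to $e$. As it is $\alpha_{1}$-related to $d_{j}(g,e,y)$, the latter is not $e$. This proves \eqref{eq:ideal}.

Define $t(y,c):=\rho(d_{j}(g,c,y),y)$, and let $y\in G$. If $y\notin K$, then $t(y,c)\neq e$ by the definition of $K$. If $y\in K$, then $t(y,c)\neq e$ by \eqref{eq:ideal}. So $t$ is a gate. Since $t(e,e)=e$ and $t(e,g)\neq e$, the set $C_{t}$ contains $e$ but not $g$. This contradicts $g\in K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clause}]
Among the idempotent unary polynomials $\varepsilon$ of $\mathbf{E}$ with $\varepsilon(B)\sub B$ and $\varepsilon(E)\nsubseteq B$, choose one whose range $U$ is minimal. Let $\mathbf{U}$ be the algebra on $U$ whose operations are the restrictions of those polynomials of $\mathbf{E}$ under which $U$ is closed. Put $G:=B\cap U$ and $H:=U\setminus B$.

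The operations $\varepsilon\circ d_{j}$ are directed J\'onsson terms of $\mathbf{U}$, and $G$ is closed under them. For the rest of this proof we denote them by $d_{j}$. The restrictions of the $\alpha_{i}$ to $U$ are pairwise disjoint congruences of $\mathbf{U}$, and applying $\varepsilon$ shows that $G$ meets all their classes.

Let $\sigma$ be the largest congruence of $\mathbf{U}$ for which $G$ is a union of classes. We verify the hypotheses of Lemma~\ref{lem:minimal} for $\mathbf{U}/\sigma$ and $G/\sigma$. By distributivity, the joins of $\sigma$ with the restricted $\alpha_{i}$ are pairwise disjoint modulo $\sigma$, which gives (a). The choice of $\sigma$ gives (c). For (b), let $p$ be a polynomial of $\mathbf{U}$ that preserves $G$ and fixes an element of $H$ modulo $\sigma$. Then an idempotent power of $p$ takes a value in $H$. By the minimality of $U$ this power is onto, so $p$ is a permutation.

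We conclude that $H$ is a single class of $\sigma$, and that $\mathbf{U}$ has a polynomial $\rho$ with
\begin{equation}\label{eq:and}
\rho(y,c)\in H\quad\Longleftrightarrow\quad y\in H\text{ and }c\in H.
\end{equation}

Fix $e\in H$ and $z\in G$. We construct a minimal set $\{0_{z},1_{z}\}$ of $\mathbf{U}$, with $0_{z}\in G$ and $1_{z}\in H$, and a polynomial $w\colon U\to\{0_{z},1_{z}\}$ such that $w(z)=0_{z}$ and $w(e)=1_{z}$.

Among the unary polynomials $p$ of $\mathbf{U}$ with $p(e)=e$ and $p(z)\in G$, choose one for which
\[
\delta':=\sigma\vee\cg(e,p(z))
\]
is minimal, and put $v:=p(z)$. Since $\delta'\neq\sigma$, there is a congruence $\delta\supseteq\sigma$ covered by $\delta'$. By item (1) of Lemma~\ref{lem:jonsson}, there is $j$ such that $h(c):=d_{j}(e,c,v)$ satisfies $h(e)\in H$ and $h(v)\in G$. By item (3) of Lemma~\ref{lem:tct}, there is $\langle c,c'\rangle\in\delta'$ with $h(c)\in H$ and $h(c')\in G$, such that either $\langle c,c'\rangle\in\delta$ or $\{c,c'\}$ is a $\langle\delta,\delta'\rangle$-minimal set.

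The polynomial $p'(x):=d_{j}(e,c',p(x))$ fixes $e$ and maps $z$ to $h(c')\in G$. As $\langle e,h(c)\rangle\in\sigma$, we have
\[
\sigma\vee\cg(e,p'(z))=\sigma\vee\cg(h(c),h(c'))\sub\delta',
\]
and equality holds by the choice of $p$. Therefore $\langle h(c),h(c')\rangle\notin\delta$. It follows that $\{c,c'\}$ is a minimal set, and by item (2) of Lemma~\ref{lem:tct} so is the set consisting of $0_{z}:=h(c')$ and $1_{z}:=h(c)$. Let $\chi$ be an idempotent polynomial with range $\{0_{z},1_{z}\}$, and put $w:=\chi\circ p'$. Then $w(z)=0_{z}$. Also $w(e)=\chi(e)$ is $\sigma$-related to $\chi(1_{z})=1_{z}$, so $w(e)=1_{z}$.

Let $w_{z}:=w\circ\varepsilon$, which is a polynomial of $\mathbf{E}$. For each $b\in B$ we have $w_{z}(b)=0_{z}$ when $z=\varepsilon(b)$. Choose a minimal $P\sub G$ such that every $b\in B$ has $w_{p}(b)=0_{p}$ for some $p\in P$. Then (3) holds, and the minimality of $P$ gives (4). Item (1) comes from Lemma~\ref{lem:tct}. Finally, let $\Lambda$ be a polynomial of $\mathbf{E}$ that on $U^{P}$ combines all its arguments by repeated application of $\rho$. Then \eqref{eq:and} gives (2).
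\end{proof}

\section{The near-unanimity term}\label{sec:main}

We now put the three preceding sections together.

\begin{thm}\label{thm:main}
Every affine complete variety has a near-unanimity term.
\end{thm}

\begin{proof}
We may assume that the variety $\V$ is nontrivial. Take $k$ and the terms $s_{m}$, $s'_{m}$, $t$ from Proposition~\ref{prop:evaluation}. Let $L\supseteq L_{0}$ be a finite set containing all the symbols of these terms, and put $n:=4^{k}+1$. We show that $\V$ has an NU term of arity $n$.

Let $\mathbf{F}$ be the free algebra of $\V$ on $x,y$, and put $\mathbf{A}:=\mathbf{F}^{n}$. Let $\mathbf{a}:=\langle y,\ldots,y\rangle$, and for $i\in[1,n]$ let $\mathbf{a}_{i}$ be obtained from $\mathbf{a}$ by putting $x$ in coordinate $i$. Let $B$ be the subuniverse of $\mathbf{A}_{L}$ generated by $\mathbf{a}_{1},\ldots,\mathbf{a}_{n}$. A term $M$ with $M(\mathbf{a}_{1},\ldots,\mathbf{a}_{n})=\mathbf{a}$ is an NU term for $\V$. So suppose, for a contradiction, that $\mathbf{a}\notin B$.

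Let $\mathbf{E}$ be the subalgebra of $\mathbf{A}_{L}$ generated by $B\cup\{\mathbf{a}\}$. It is finite by item (1) of Lemma~\ref{lem:reducts}. Let $\alpha_{i}\in\con(\mathbf{E})$ relate two tuples when they agree outside coordinate $i$. These congruences are pairwise disjoint. Since $\langle\mathbf{a},\mathbf{a}_{i}\rangle\in\alpha_{i}$, the set $B$ meets every class of $\alpha_{i}$. Apply Proposition~\ref{prop:clause} to $\mathbf{E}_{L_{0}}$ and $B$, and keep its notation. Note that $w_{p}$, $\wedge_{p}$, $\vee_{p}$ and $\Lambda$ are $L_{0}$-polynomials. For $c\in E$ let $\bar{w}_{p}(c)$ be $0$ or $1$ according as $w_{p}(c)$ is $0_{p}$ or $1_{p}$.

For each $i\in[1,n]$ some element of $B$ is $\alpha_{i}$-related to $e$. By item (3) of Proposition~\ref{prop:clause}, some $w_{p}$ distinguishes it from $e$. Hence we can choose $p(i)\in P$ with
\begin{equation}\label{eq:literal}
\langle0_{p(i)},1_{p(i)}\rangle\in\alpha_{i}.
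\end{equation}
The $p(i)$ are distinct, because the $\alpha_{i}$ are pairwise disjoint.

For $Q\sub P$ define a binary operation on $E$ by
\[
f_{Q}(c,c'):=\Lambda\bigl(\langle w_{p}(c)\ast_{p}w_{p}(c'):p\in P\rangle\bigr),
\]
where $\ast_{p}$ is $\vee_{p}$ if $p\in Q$ and $\wedge_{p}$ otherwise. This is the restriction to $E$ of an $L_{0}$-polynomial of $\mathbf{A}$. Fix $u\in B$, and let $x^{Q}_{m},z^{Q}_{m},y^{Q}_{m}$ be the elements given by \eqref{eq:run} for this polynomial. They all lie in $E$.

Define the \emph{type} of $i\in[1,n]$ to be the sequence
\[
\bigl\langle\bar{w}_{p}(x^{\{p\}}_{m}),\ \bar{w}_{p}(z^{\{p\}}_{m}):m\in[1,k]\bigr\rangle,\qquad\text{where }p=p(i).
\]
There are at most $4^{k}$ types, so two distinct indices $i$ and $j$ have the same type. Put $p:=p(i)$, $q:=p(j)$ and $Q:=\{p,q\}$.

\begin{customclaim}{I}
For all $m\in[1,k]$ we have $\bar{w}_{p}(x^{Q}_{m})=\bar{w}_{q}(x^{Q}_{m})$ and $\bar{w}_{p}(z^{Q}_{m})=\bar{w}_{q}(z^{Q}_{m})$.
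\end{customclaim}

By \eqref{eq:literal}, the operations $f_{Q}$ and $f_{\{p\}}$ agree modulo $\alpha_{j}$. Both preserve $\alpha_{j}$, and so do all $L$-terms. Induction on $m$ then shows that $x^{Q}_{m},z^{Q}_{m},y^{Q}_{m}$ are $\alpha_{j}$-related to $x^{\{p\}}_{m},z^{\{p\}}_{m},y^{\{p\}}_{m}$, respectively. As the range of $w_{p}$ lies in one class of $\alpha_{i}$, we get
\[
\langle w_{p}(x^{Q}_{m}),w_{p}(x^{\{p\}}_{m})\rangle\in\alpha_{i}\cap\alpha_{j}=\Delta.
\]
Symmetrically, $w_{q}(x^{Q}_{m})=w_{q}(x^{\{q\}}_{m})$. The same equalities hold with $z$ in place of $x$. Since $i$ and $j$ have the same type, the claim follows.

\begin{customclaim}{II}
For all $m\in[1,k]$ we have $y^{Q}_{m}\in B$.
\end{customclaim}

Suppose this holds for all smaller indices. Then $x^{Q}_{m},z^{Q}_{m}\in B$, because $B$ contains $u$ and is closed under $L$-terms. Assume $y^{Q}_{m}\notin B$. By item (2) of Proposition~\ref{prop:clause}, each $\bar{w}_{p'}$ with $p'\notin Q$ has value $1$ at both $x^{Q}_{m}$ and $z^{Q}_{m}$, and $\bar{w}_{p}$ has value $1$ at one of them. By Claim~I, $\bar{w}_{q}$ has value $1$ at that same element. This element of $B$ contradicts item (3) of Proposition~\ref{prop:clause}.

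\medskip
By Claim~II and \eqref{eq:evaluation},
\[
f_{Q}(b_{p},b_{q})=t(b_{p},b_{q},u,y^{Q}_{1},\ldots,y^{Q}_{k})\in B.
\]
On the other hand, item (4) of Proposition~\ref{prop:clause} gives $f_{Q}(b_{p},b_{q})=\Lambda(\langle1_{p'}:p'\in P\rangle)$, which is not in $B$. This contradiction shows that $\mathbf{a}\in B$.
\end{proof}

\section{Affine complete varieties of countable type}\label{sec:countable}

With an NU term at hand, Theorem~\ref{thm:BP} can be used to patch polynomials on finite quotients into a single polynomial. In this section $\V$ is an arbitrary variety. We say that unary terms $u_{1},\ldots,u_{m}$ \emph{enumerate} an algebra $\mathbf{S}$ if
\[
S=\{u_{1}(a),\ldots,u_{m}(a)\}\qquad\text{for every }a\in S.
\]

\begin{prop}\label{prop:sufficient}
Suppose that $\V$ has an NU term of arity $r+1$, that the unary terms $u_{1},\ldots,u_{m}$ enumerate every SI member of $\V$, and that the members of $\V$ with at most $m^{r}$ elements are affine complete. Then $\V$ is affine complete.
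\end{prop}

\begin{proof}
Let $f$ be a compatible $k$-ary operation of $\mathbf{A}\in\V$. Let $\mathbf{P}\leq\mathbf{A}^{A^{k}}$ be the algebra of $k$-ary polynomials, and identify $\mathbf{A}$ with the subalgebra of constant functions. Let $\mathcal{S}$ be the class of members of $\V$ enumerated by $u_{1},\ldots,u_{m}$. By Lemma~\ref{lem:compact}, the set $\Sigma:=\con_{\mathcal{S}}(\mathbf{P})$ is $\te$-compact.

For $\mathbf{a}\in A^{k}$ and $\gamma\in\con_{\mathcal{S}}(\mathbf{A})$, the congruence
\[
\theta_{\mathbf{a},\gamma}:=\{\langle p,q\rangle\in P^{2}:\langle p(\mathbf{a}),q(\mathbf{a})\rangle\in\gamma\}
\]
belongs to $\Sigma$. Every $\theta\in\Sigma$ has this form. Indeed, $\mathbf{P}/\theta$ has no proper subalgebras, so each of the $k$ projections is $\theta$-related to a constant. Take these constants as $\mathbf{a}$, and put $\gamma:=\theta\cap A^{2}$. Note that $\theta$ determines $\gamma$, and determines $\mathbf{a}$ modulo $\gamma$.

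Choose such a representation for each $\theta\in\Sigma$, and let $\mathsf{S}(\theta)$ be the constant $f(\mathbf{a})$. Since $f$ is compatible, for every representation and every $p\in P$ we have
\begin{equation}\label{eq:system}
\langle\mathsf{S}(\theta_{\mathbf{a},\gamma}),p\rangle\in\theta_{\mathbf{a},\gamma}\quad\Longleftrightarrow\quad\langle f(\mathbf{a}),p(\mathbf{a})\rangle\in\gamma.
\end{equation}

If $\gamma_{1},\ldots,\gamma_{r}\in\con_{\mathcal{S}}(\mathbf{A})$, then $\mathbf{A}/(\gamma_{1}\cap\cdots\cap\gamma_{r})$ has at most $m^{r}$ elements, and $f$ induces a compatible operation on it. So some $p\in P$ agrees with $f$ modulo every $\gamma_{i}$. By \eqref{eq:system}, the system $\mathsf{S}$ is $r$-solvable.

Next we show that $\mathsf{S}$ is a $\te$-system. Fix $a_{0}\in A$ and put $X:=\{u_{1}(a_{0}),\ldots,u_{m}(a_{0})\}$. Given $\theta_{\mathbf{a},\gamma}\in\Sigma$, take $p\in P$ that agrees with $f$ modulo $\gamma$. The set
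\[
O:=\bigcap_{\mathbf{c}\in X^{k}}\mathrm{e}(p(\mathbf{c}),f(\mathbf{c}))\sub\con(\mathbf{P})
\]
is $\te$-open and contains $\theta_{\mathbf{a},\gamma}$. Let $\theta_{\mathbf{b},\delta}\in O\cap\Sigma$. Then $p$ and $f$ agree modulo $\delta$ on $X^{k}$, and $X$ meets every class of $\delta$. Hence $\langle f(\mathbf{b}),p(\mathbf{b})\rangle\in\delta$. So $p$ solves the restriction of $\mathsf{S}$ to $O\cap\Sigma$.

By Theorem~\ref{thm:BP}, the system $\mathsf{S}$ has a solution $p$. As $\con_{\mathcal{S}}(\mathbf{A})$ contains all CMI congruences, \eqref{eq:system} yields $f=p$.
\end{proof}

The remaining ingredient is a diagonal argument of the kind used to bound SI algebras in \cite{KP87,KM}.

\begin{lem}\label{lem:enumerate}
If $\V$ is affine complete and has countable type, then some finite list of unary terms enumerates all SI members of $\V$.
\end{lem}

\begin{proof}
Let $u_{0},u_{1},\ldots$ list the unary terms. If the lemma fails, then for each $n<\omega$ there are an SI algebra $\mathbf{S}_{n}\in\V$ and $a_{n},b_{n}\in S_{n}$ with $b_{n}\neq u_{i}(a_{n})$ for all $i\leq n$. Let $c_{n}\neq c'_{n}$ be related by the monolith of $\mathbf{S}_{n}$. Define
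\[
f_{n}(x,z):=\begin{cases}
c'_{n} & \text{if }x=b_{n}\text{ and }z=c_{n},\\
z & \text{otherwise}.
\end{cases}
\]
This is a compatible operation of $\mathbf{S}_{n}$.

Let $\mathbf{C}\leq\prod_{n}\mathbf{S}_{n}$ consist of the sequences that, for some $i$, agree with $\langle u_{i}(a_{n}):n<\omega\rangle$ at all but finitely many places. Let $f$ act as $f_{n}$ in coordinate $n$. For $x,z\in C$, the sequences $f(x,z)$ and $z$ differ at finitely many places. So $C$ is closed under $f$, and $f$ is compatible on $\mathbf{C}$ by J\'onsson's lemma. Hence $f$ is a polynomial of $\mathbf{C}$. By the form of its parameters, there is a ternary term $t$ such that, for all large $n$,
\[
f_{n}(x,z)=t(x,z,a_{n})\qquad\text{for all }x,z\in S_{n}.
\]

Let $\mathbf{S}$ be a nonprincipal ultraproduct of the $\mathbf{S}_{n}$, and let $a,b,c,c'\in S$ be the classes of the corresponding sequences. Then $t(x,z,a)=z$ for all $x,z$ in the subalgebra generated by $a$. This subalgebra maps onto every SI quotient of $\mathbf{S}$, by item (3) of Lemma~\ref{lem:known}. So $t(x,z,a)=z$ for all $x,z\in S$. But $t(b,c,a)=c'\neq c$.
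\end{proof}

\begin{thm}\label{thm:countable}
For a variety $\V$ of countable type the following are equivalent:
\begin{enumerate}
\item $\V$ is affine complete.
\item $\V$ satisfies these three conditions:
\begin{enumerate}
\item it has an NU term;
\item some finite list of unary terms enumerates all its SI members;
\item its finite members are affine complete.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} and Lemma~\ref{lem:enumerate} give (1)$\Rightarrow$(2). The converse is a special case of Proposition~\ref{prop:sufficient}.
\end{proof}

\subsection{Congruence distributivity does not suffice}

Kaarli \cite{Kaarli} characterized the locally finite affine complete varieties using only congruence distributivity and conditions on finite algebras. We close by showing that condition (a) of Theorem~\ref{thm:countable} cannot be weakened to congruence distributivity. The example also shows that the proof of Theorem~\ref{thm:main} has to use the affine completeness of infinite algebras.

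\begin{prop}\label{prop:example}
There is a congruence-distributive variety $\mathcal{W}$ of countable type such that:
\begin{enumerate}
\item The SI members of $\mathcal{W}$ have two elements and are all enumerated by the same two terms.
\item Every finite member of $\mathcal{W}$ is affine complete and has a majority term.
\item $\mathcal{W}$ has no NU term, and hence is not affine complete.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be the countable atomless Boolean algebra. Let $\mathbf{C}$ be the algebra on $C$ whose operations are $x\wedge(y\vee z)$, $x\wedge\neg y$, and a constant for each $c\in C\setminus\{1\}$. Let $\mathcal{W}$ be the variety generated by $\mathbf{C}$. The terms $x\wedge(y\vee z)$ and $z\wedge(x\vee y)$ are directed J\'onsson terms for $\mathcal{W}$.

(1). Each ultrafilter $\mathcal{U}$ of $C$ determines a two-element quotient $\mathbf{S}_{\mathcal{U}}$ of $\mathbf{C}$, and $\mathbf{C}$ is a subdirect product of these quotients. Fix $c\in C\setminus\{0,1\}$. The constants $c$ and $\neg c$ enumerate every $\mathbf{S}_{\mathcal{U}}$, so these algebras have no proper subalgebras. Up to isomorphism they are closed under ultraproducts. By J\'onsson's lemma they are the only SI members of $\mathcal{W}$.

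(2). A finite member $\mathbf{A}$ of $\mathcal{W}$ is a subdirect product of finitely many algebras $\mathbf{S}_{\mathcal{U}}$. As $C$ is atomless, some $c'\neq1$ belongs to all the ultrafilters involved. In $\mathbf{A}$, the terms $c'\wedge(x\vee y)$ and $c'\wedge\neg x$ define the join and the complement of a Boolean algebra. Thus $\mathbf{A}$ has a majority term and has the same polynomials as a Boolean algebra. It is therefore affine complete by \cite{Gratzer}.

(3). The set $C\setminus\{1\}$ is a subuniverse of $\mathbf{C}$. Suppose $M$ is an $n$-ary NU term for $\mathcal{W}$, and take pairwise disjoint nonzero elements $b_{1},\ldots,b_{n}\in C$. Each ultrafilter contains all but at most one of the elements $\neg b_{i}$, and so it contains $M(\neg b_{1},\ldots,\neg b_{n})$. Hence $M(\neg b_{1},\ldots,\neg b_{n})=1$, although every $\neg b_{i}$ lies in $C\setminus\{1\}$. So $\mathcal{W}$ has no NU term, and by Theorem~\ref{thm:main} it is not affine complete.
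\end{proof}

\end{document}
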